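\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\par\bigskip{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf SECTION #1}\par\nobreak\bigskip}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof that complex cobordism does not preserve embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a compact complex surface with one strictly pseudoconvex end and one
strictly pseudoconcave end. If the first end is embeddable, must the second be?
De Oliveira [DO01] proved that the answer is no. We give an elementary proof of
his theorem. Remove from a ball in $\C^2$ a tube around a torus
$\{|z|=|w|=\mathrm{const}\}$, and change the complex structure of what is left so
that the coordinate $w$ is multiplied by $e^{2\pi it}$ on going once around the
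tube. The outer boundary is still the round sphere. On the inner boundary every
CR function is invariant under the rotation $w\mapsto e^{2\pi it}w$, so for
$t\notin\Z$ the CR functions do not separate points.

A CR structure on a 3-manifold $M$ is a complex line subbundle
$T^{0,1}M\subset TM\otimes\C$ which meets its conjugate only in zero. A $C^1$
function is CR if it is annihilated by $T^{0,1}M$. A real hypersurface in a
complex surface carries the CR structure whose vectors are the $(0,1)$-vectors
tangent to it, and holomorphic functions restrict to CR functions. We abbreviate
``compact connected strictly pseudoconvex CR 3-manifold'' to SPCR-3-manifold.

\head{Definition} An SPCR-3-manifold is embeddable if finitely many CR functions
on it are the components of an embedding into some $\C^N$.

\bigskip

Non-embeddable SPCR-3-manifolds have been known since the example of Rossi
[Ro65]. Epstein and Henkin asked in [EpHe00] whether embeddability is preserved
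by complex cobordisms, and showed in [EpHe01] that it is when the cobordism
carries a strictly plurisubharmonic function having the two ends as level sets.

We know of two earlier proofs that it is not preserved in general. De Oliveira
plumbs neighborhoods of three positive curves and constructs a pseudoconcave
neighborhood of the resulting chain by modifying a hermitian metric. He then
excludes an embedding of its boundary by means of theorems of Harvey--Lawson,
Kohn--Rossi and Andreotti--Grauert. Kasuya and Zuddas [KaZu20] develop holomorphic
handle attachment along pseudoconcave boundaries and combine it with the contact
surgery theorem of Ding and Geiges. They obtain much more on the level of contact
structures, and De Oliveira's theorem follows because fillable contact
structures are tight.

The proof in Section 1 uses none of these results. It needs two explicit charts,
one diagonal complex Hessian and one linear ordinary differential equation. The
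way non-embeddability is detected is not new. Non-embeddable CR manifolds with a
torus symmetry, of the kind that appear as our inner boundary, go back to Barrett
[Ba88], and the Fourier computation in Lemma 1 can be found in Ho and Takeuchi
[HoTa26, Section 4]. Our contribution is the observation that such a manifold is
joined to the round sphere by a twisted domain of $\C^2$.

Sections 2 and 3 are not needed for the main result, Theorem 1. They recover the
other two theorems of [DO01], with the same numbering. Theorem 2 says that the
pseudoconcave end can be non-embeddable even when all CR functions of the
pseudoconvex end extend. Theorem 3 says that embeddability of the pseudoconcave
end can be destroyed by an arbitrarily small deformation of the cobordism.

\sect{1}

{\bf Definition} A complex cobordism is a compact connected complex surface $X$
whose boundary has two components $M_0$ and $M_1$ with the following property.
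Near each $M_j$ there is a smooth strictly plurisubharmonic function $\phi_j$ with
$M_j=\{\phi_j=0\}$ and $d\phi_j\ne0$ on $M_j$, such that $\phi_0\le0$ and
$\phi_1\ge0$ on $X$. We call $M_0$ the pseudoconvex end and $M_1$ the
pseudoconcave end. Both are SPCR-3-manifolds.

\bigskip

The following lemma is our only tool for proving non-embeddability.

\head{Lemma 1} {\it Let $I$ be an interval and let $x,y:I\to\C$ be smooth. Suppose
that $I\times(\R/2\pi\Z)^2$, with coordinates $(\tau,\alpha,\beta)$, has a CR
structure for which
$$Z=e^{x(\tau)+i\alpha},\qquad W=e^{y(\tau)+i\beta}$$
are CR functions. If $Z(p)=Z(q)$ and $W(p)=W(q)$, then $f(p)=f(q)$ for every CR
function $f$.}

\head{Proof} The forms $dZ$ and $dW$ are independent and annihilate
$L=\partial_\tau+ix'\partial_\alpha+iy'\partial_\beta$, so $L$ spans $T^{0,1}$.
Let $f_{mn}(\tau)$ be the Fourier coefficients of $f$ in $(\alpha,\beta)$. The
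equation $Lf=0$ gives $f_{mn}'=(mx'+ny')f_{mn}$, that is,
\begin{equation}\label{fourier}
f_{mn}(\tau)=c_{mn}\,e^{mx(\tau)+ny(\tau)},\qquad c_{mn}\in\C .
\end{equation}
Hence the function $(a,b)\mapsto f\bigl(p+(0,a,b)\bigr)$ has Fourier coefficients
$c_{mn}Z(p)^mW(p)^n$. They determine this function, and with it the value
$f(p)$.\eop

We now construct the cobordism. On $\C^2$ put
$$N=|z|^2+|w|^2,\qquad h=(|z|^2-3)+i(|w|^2-3),$$
and let
$$X=\{N\le9,\ |h|\ge1\},\qquad M_0=\{N=9\},\qquad M_1=\{|h|=1\}.$$
In the plane of $(|z|^2,|w|^2)$, the set $X$ is a triangle with an open disc
removed from its interior. So $X$ is compact and connected, with boundary
$M_0\cup M_1$. The end $M_1$ is the 3-torus
\begin{equation}\label{torus}
z=\sqrt{3+\cos\theta}\;e^{i\alpha},\qquad w=\sqrt{3+\sin\theta}\;e^{i\beta},
\end{equation}
where $\theta=\arg h$. On $M_1$ we have $|z|^2,|w|^2\ge2$. Therefore
$d|h|^2\neq0$ there, and the complex Hessian of $|h|^2$, which is
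$$\mathrm{diag}\,(4|z|^2-6,\ 4|w|^2-6),$$
is positive definite. Thus $X$ is a complex cobordism for the standard complex
structure, with $\phi_0=N-9$ and $\phi_1=|h|^2-1$.

\head{Proposition 1} {\it For each $t\in\R$ there is a complex structure $J_t$ on
$\{h\ne0\}$ for which
$$F=(z,\ e^{it\theta}w)$$
is a holomorphic chart whenever $\theta$ is a local branch of $\arg h$. With this
structure $X$ is a complex cobordism $X_t$, and its pseudoconvex end is CR
isomorphic to the round sphere.}

\head{Proof} Cover $\{h\neq0\}$ by the two open sets
$$U_1=\{h\notin[0,\infty)\},\qquad U_2=\{h\notin(-\infty,0]\},$$
and take $\theta\in(0,2\pi)$ on $U_1$ and $\theta\in(-\pi,\pi)$ on $U_2$. The map
$F$ preserves $|z|$ and $|w|$, hence also $\theta$. It is therefore a
diffeomorphism of $U_j$ onto itself, with inverse $(z,e^{-it\theta}w)$. Adding
$2\pi$ to $\theta$ composes $F$ with the linear map
$$R(z,w)=(z,e^{2\pi it}w),$$
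so the charts are holomorphically compatible.

Since $\phi_0$ and $\phi_1$ depend only on $|z|$ and $|w|$, they are given by the
same formulas in the new charts as in the old one. So they remain strictly
plurisubharmonic near the ends, and $X_t$ is a complex cobordism. Finally,
$\mathrm{Re}\,h+\mathrm{Im}\,h=N-6$ is positive on $M_0$. Thus $M_0$ lies in the
single chart $U_2$, which maps it onto the sphere $\{N=9\}\subset\C^2$.\eop

\head{Theorem 1} {\it For $t\notin\Z$ the pseudoconvex end of $X_t$ is embeddable
and its pseudoconcave end is not. In particular, an embeddable SPCR-3-manifold can
be complex-cobordant to a non-embeddable one.}

\head{Proof} The pseudoconvex end is the round sphere. Let $f$ be a CR function
on the pseudoconcave end. Using (\ref{torus}), regard $f$ as a function of
$(\theta,\alpha,\beta)\in\R\times(\R/2\pi\Z)^2$ with period $2\pi$ in $\theta$. On
this covering space
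$$Z=\sqrt{3+\cos\theta}\;e^{i\alpha},\qquad
  W=\sqrt{3+\sin\theta}\;e^{i(\beta+t\theta)}$$
are CR functions, being the components of $F$. They take the same values at
$(\theta,\alpha,\beta+2\pi t)$ as at $(\theta+2\pi,\alpha,\beta)$. By Lemma 1,
$$f(\theta,\alpha,\beta+2\pi t)=f(\theta+2\pi,\alpha,\beta)=f(\theta,\alpha,\beta).$$
So $f\circ R=f$. For $t\notin\Z$ the rotation $R$ moves every point of $M_1$, and
hence no collection of CR functions is injective on $M_1$.\eop

The same example shows the failure of extension discovered in [DO01]. By an
extension of a function on $M_0$ we mean a holomorphic function on the interior of
the cobordism which is continuous up to $M_0$ and has the given values there.

\head{Corollary 1} {\it For $t\notin\Z$ the CR function $e^{it\theta}w$ on $M_0$ has
no extension to $X_t$.}

\head{Proof} The rotation $R$ is an automorphism of $X_t$, since it has the same
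expression in each chart. Let $g$ be holomorphic on the interior of $X_t$. The
proof of Theorem 1 applies equally to the 3-torus $\{|h|=2\}$, which lies in that
interior. So $g\circ R-g$ vanishes on a real hypersurface, and therefore vanishes
identically. But $R$ multiplies $e^{it\theta}w$ by $e^{2\pi it}\ne1$.\eop

\head{Remark} De Oliveira's cobordism has no nonconstant holomorphic functions.
To obtain this too, use the charts $(e^{is\theta}z,e^{it\theta}w)$ with $1,s,t$
linearly independent over $\mathbb Q$. Proposition 1 is unchanged, and CR functions
on $\{|h|=1\}$ and on $\{|h|=2\}$ are now invariant under
$(\alpha,\beta)\mapsto(\alpha+2\pi s,\beta+2\pi t)$. This translation generates a
dense subgroup of the torus. Such a function thus depends only on $\theta$, and
$Lf=0$ makes it constant. It follows that every holomorphic function on the
interior is constant.

\sect{2}

In the example above some CR functions of the pseudoconvex end fail to extend. We
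next give an example in which they all extend. The underlying idea, to keep apart
the neighborhoods of two intersecting lines, is that of [DO01, Theorem 2]. We
replace the general construction of pseudoconcave neighborhoods used there by a
formula, and conclude with Lemma 1.

\head{Theorem 2} {\it There is a complex cobordism $X'$ whose pseudoconvex end $M_0'$
is a round sphere, such that every CR function on $M_0'$ extends to $X'$ and the
pseudoconcave end $M_1'$ is not embeddable.}

\head{Proof} Consider the open subsets
$$S=\{N>2\},\qquad T_1=\{|z|<1\},\qquad T_2=\{|w|<1\}$$
of $\C^2$. No point lies in all three. Glue $T_1$ and $T_2$ to $S$ by the identity,
but do not glue them to each other. The result $Y$ has a locally biholomorphic
projection $\pi:Y\to\C^2$. Two distinct points with the same projection lie in the
two disjoint copies of the bidisc $T_1\cap T_2$, so $Y$ is Hausdorff.

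Let $\psi(z)\ge0$ be a smooth convex function of $\log|z|$ which vanishes for
$|z|\ge\frac12$ and tends to $+\infty$ as $z\to0$, and set $\psi(0)=+\infty$.
Define
$$\rho=\begin{cases}N+\psi(z)+\psi(w)&\text{on }S,\\
N+\psi(z)&\text{on }T_1,\\ N+\psi(w)&\text{on }T_2.\end{cases}$$
These formulas agree on the overlaps, because $|w|>1$ on $S\cap T_1$ and $|z|>1$ on
$S\cap T_2$. The function $\rho:Y\to(0,+\infty]$ is continuous, and it is smooth
and strictly plurisubharmonic where it is finite. Put
$$X'=\{N\le4,\ \rho\ge3\},\qquad M_0'=\{N=4\},\qquad M_1'=\{\rho=3\}.$$
The set $X'$ is closed, and it is covered by the three compact sets
$$\{3\le N\le4\}\subset S,\quad\{|z|\le\tfrac12,\,N\le4\}\subset T_1,\quad
\{|w|\le\tfrac12,\,N\le4\}\subset T_2 .$$
So it is compact. It is connected, since it contains the first of these sets, and
one reaches that set within $X'$ by increasing $|w|$ in $T_1$ or $|z|$ in $T_2$.
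Since $\rho\ge N$, the sets $M_0'$ and $M_1'$ are disjoint and lie in $X'$.

To describe $M_1'$, note that $u(r)=r^2+\psi(r)$ is convex in $\log r$, with
$u(0)=+\infty$ and $u(1)=1$. So there is a unique $a\in(0,1)$ with $u(a)=3$;
moreover $u'(a)<0$, and $u<3$ on $(a,1]$. Hence
$$M_1'\cap T_1=\{a\le|z|<1,\ |w|^2=3-u(|z|)\},$$
and $d\rho\ne0$ on this set. The part in $T_2$ is symmetric to it. The rest of
$M_1'$ is $\{N=3,\ |z|\ge1,\ |w|\ge1\}$, near which $\rho=N$. Thus $M_1'$ is a
smooth hypersurface made up of the orbits of the rotations of $z$ and $w$ along a
single arc. In the coordinates $(|z|,|w|)$, this arc runs in $T_1$ from $(a,0)$ to
$(1,\sqrt2)$, follows the circle $N=3$ to $(\sqrt2,1)$, and runs in $T_2$ to
$(0,a)$. In particular $M_1'$ is connected, and $X'$ is a complex cobordism with
$\phi_0=N-4$ and $\phi_1=\rho-3$.

By the Hartogs--Bochner theorem [Bo43], a CR function on the sphere $M_0'$ is the
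boundary value of a holomorphic function on the ball it bounds in $\C^2$.
Composing with $\pi$ gives an extension to $X'$.

The first part of the arc crosses the diagonal at some point $(r,r)$ with $0<r<1$,
and by symmetry so does the last part. So $M_1'$ contains two distinct points, one
in $T_1$ and one in $T_2$, with $z=w=r$. The set $M_1'\cap\{zw\ne0\}$ is the product
of an interval and a torus, and Lemma 1 applies to it with $Z=z$ and $W=w$. No CR
function separates the two points, so $M_1'$ is not embeddable.\eop

\sect{3}

We return to the cobordisms $X_t$ of Section 1. They form a deformation of the
domain $X_0\subset\C^2$, and this already gives the instability proved in [DO01,
Theorem 3]. Since the construction takes place in a ball, the pseudoconvex end
can be prescribed.

\head{Theorem 3} {\it Let $M$ be any embeddable SPCR-3-manifold. There is a family of
complex cobordisms, depending smoothly on $t\in\R$ and all having $M$ as
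pseudoconvex end, whose pseudoconcave end is embeddable for $t=0$ and is not
embeddable for $0<|t|<1$.}

\head{Proof} For the round sphere take the family $X_t$. The charts $F$ depend
smoothly on $t$, and so does $J_t$. The pseudoconcave end of $X_0$ lies in $\C^2$,
and Theorem 1 covers $0<|t|<1$.

For general $M$ we first make the structure standard near $M_0$. Let $\theta_0$ be
the branch of $\arg h$ on $\{N>6\}$ with values in $(-\pi,\pi)$. Let $\chi$ be a
smooth function of $N$, equal to $0$ for $N\le8$ and to $1$ for $N\ge8.5$. In
Proposition 1 replace $\theta$ by $\tilde\theta=\theta-\chi\theta_0$. This again
depends only on $|z|$ and $|w|$, and its branches differ by multiples of $2\pi$. The
resulting complex structure $\tilde J_t$ equals $J_t$ near $M_1$, where $N<8$, and
is standard for $N\ge8.5$.

By the theorem of Harvey and Lawson [HaLa75], an embeddable SPCR-3-manifold bounds
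a normal Stein surface with finitely many singular points. Resolving them, we get a
compact complex surface with pseudoconvex boundary $M$. In its interior choose a
chart whose image contains the ball $\{N\le9\}$, and replace this ball by
$(X,\tilde J_t)$. The pseudoconcave end of the new cobordism is that of $X_t$.\eop

\head{Remark} In [DO01] the parameter of the family ranges over a disc in $\C$,
and this can be arranged here as well. For small complex $t$ the maps
$(z,e^{it\tilde\theta}w)$ are still local diffeomorphisms near the compact set $X$,
and $\phi_1$ is still strictly plurisubharmonic near $M_1$. The functions
$(z,e^{it\tilde\theta}w,t)$ are then holomorphic coordinates on the total space of
the family. On the pseudoconcave end, (\ref{fourier}) and periodicity in $\theta$
force $c_{mn}=0$ unless $nt\in\Z$. When $t$ is not real this leaves only $n=0$, so
CR functions do not depend on $\beta$. Thus the pseudoconcave end is non-embeddable
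for every small complex $t\ne0$.

\end{document}
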